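# Existence of Fiber Functors over Sup-Lattices and over Categorified Bases

Claude

*Autonomous unpublished manuscript*

Over the category $s\ell$ of sup-lattices, Deligne's theorem on the existence of fiber functors holds with no condition on the objects. We prove that every small rigid tensor $s\ell$-category is, up to Cauchy completion, the category of representations of an affine groupoid. In the same sense, every small $s\ell$-category is the category of comodules of a cogèbroïde over a commutative algebra. This solves the existence problem posed at the end of Szyld's thesis [Sz].

We then prove the tensor theorem over a large class of bases, which includes presentable $\infty$-categories. There it is a categorified form of Deligne's theorem, with no hypothesis of dimension, growth or finiteness. It implies that every topological field theory extends one step further down after a split extension of its coefficients.

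## Introduction

**On Tannaka theories.** Let $F$ be a functor from a category $\mathcal A$ to the dualizable modules over a commutative algebra $B$. It is a *fiber functor* if it identifies $\mathcal A$ with the comodules over the coend $L=End^\vee(F)$ whose underlying module is dualizable. A *recognition theorem* says which functors are fiber functors. An *existence theorem* says which categories have one.

Over a field of characteristic zero, Deligne proved that a tensor category has a fiber functor if and only if each object is annihilated by some exterior power [De1, 7.1]. Super vector spaces fail this test, and a growth condition remains when they are admitted as a target [De2]. See [CEO] for positive characteristic, and [Sc] for recognition theorems over other bases.

**On Tannaka theory over sup-lattices.** Szyld [Sz] and Dubuc–Szyld [DS] showed that the Joyal–Tierney representation theorem [JT] is a recognition theorem over $s\ell$. The category is that of the relations of a topos, and the fiber functor comes from a localic cover.

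Two problems are left open in [Sz, §8]. The first is the conjecture that open faithful functors are fiber functors. The second is to find the analogue of Deligne's existence theorem, that is, to determine the $s\ell$-categories that have a fiber functor. The difficulty in the second problem is that $B$ must be commutative, since otherwise the endomorphisms of a generator would do.

**The existence theorems.** The first problem yields to a standard descent argument, once completeness is assumed (corollary 2.4). Our main results concern the second. The terms are defined in sections 1, 5 and 6.

> *existence theorem for $s\ell$-categories (theorem 6.4):* a bounded $s\ell$-category has a fiber functor if and only if it is Cauchy complete.

> *existence theorem for tensor $s\ell$-categories (theorem 6.5):* a bounded tensor $s\ell$-category is the category of dualizable representations of an affine groupoid if and only if it is rigid and Cauchy complete.

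> *existence theorem over a general base (theorem 6.2):* if $\mathcal V$ receives a cocontinuous tensor functor from the $\infty$-categories with countable colimits, then every rigid cosmos over $\mathcal V$ is the category of representations of an affine groupoid in $\mathcal V$.

Theorem 6.5 also determines when the tensor fiber functor can be chosen open. It applies to categories far from topoi, such as quantum relations (see [JL]) or the $s\ell$-category generated by a super line. For the latter, $B$ cannot be a locale and the fiber of the line cannot be finitely generated (6.7).

**On the method and on earlier work.** As in [De1, §7], we look for a commutative algebra $A$ that trivializes every object and along which one can descend. For each dualizable $X$ we adjoin vectors $x_n$ and covectors $\xi_n$ subject to $\bigvee_n x_n\xi_n=\mathrm{id}_X$. The model for this step is the locale of partial surjections from $\mathbb N$, with which Joyal and Tierney build their cover.

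The new point is that the unit of $A$ always has a linear retraction. We define it by sending to zero every monomial in which a coordinate is repeated. It respects the relation because a monomial leaves infinitely many indices unused, and a supremum does not count repetitions. Over a general base, this supremum becomes a colimit over the contractible simplex spanned by the unused indices.

Descent along a split map is well known. We use the arguments of [JT, II.5], [P, §4], [NVV] and [Me], and the affineness argument of [MNN, 5.29].

The closest categorified result we know of is that symmetric fusion 2-categories have fiber functors to super 2-vector spaces [DY]. In [FST], Reshetikhin–Turaev theories are made fully local by adding new objects to the target. We assume no semisimplicity, and our target always consists of module categories. In exchange, our algebra of coefficients is very large.

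The contents are as follows.

- Section 2 proves the recognition theorem for split functors.
- Section 3 represents an arbitrary $s\ell$-category by matrices over a commutative algebra.
- Section 4 constructs $A$ over $s\ell$, and section 5 constructs it over a general base.
- Section 6 deduces the main theorems and gives examples that delimit them.

Sections 2 to 4 use only ordinary categories.

## 1. Background, terminology and notation

**1.1. Quantaloids.** We work over sets, with the axiom of choice. A *quantaloid* is an $s\ell$-category, and a *quantale* is an algebra in $s\ell$. Functors between quantaloids are assumed to preserve suprema of arrows, so faithful functors reflect the order. We write $\top$ for the largest arrow between two objects.

In a quantaloid, coproducts and products coincide, and we call them direct sums. A quantaloid is *Cauchy complete* if it has small direct sums and all its idempotents split.

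For small $\mathcal A$, put $\mathcal P\mathcal A=[\mathcal A^{op},s\ell]$. The *Cauchy completion* $\widehat{\mathcal A}\subset\mathcal P\mathcal A$ consists of the retracts of direct sums of representables. These are the objects projective with respect to pointwise surjections. A functor from $\mathcal A$ to a Cauchy complete quantaloid extends essentially uniquely to $\widehat{\mathcal A}$.

A quantaloid $\mathcal A$ is *bounded* if it has a small full subcategory $\mathcal G$ of *generators*: each identity is a supremum of arrows that factor through objects of $\mathcal G$. Then $\mathcal G\subset\mathcal A\subset\widehat{\mathcal G}$, and we put $\widehat{\mathcal A}=\widehat{\mathcal G}$.

A *tensor quantaloid* is a symmetric monoidal quantaloid whose tensor product preserves suprema of arrows in each variable. It is *rigid* if each object $X$ has a dual $X^\wedge$. Tensor functors are strong symmetric monoidal.

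**1.2. Tannakian contexts.** Let $B$ be a commutative quantale. A $B$-module $P$ has a dual if and only if it is a retract of a free module. Equivalently, $\mathrm{id}_P=\bigvee_n x_n\xi_n$ for some families $x_n:B\to P$ and $\xi_n:P\to B$. We write $Proj(B)$ for the quantaloid of these modules.

A functor $F:\mathcal A\to Proj(B)$ on a bounded quantaloid determines a coalgebra in $B$-bimodules (a *cogèbroïde*) and a lifting:
$$L=End^\vee(F)=\int^X FX\otimes FX^\wedge,\qquad \widetilde F:\mathcal A\to Cmd_r(L).$$
Here $Cmd_r(L)$ consists of the comodules whose underlying module is in $Proj(B)$; see [Sz, appendix C]. It is Cauchy complete. The coend is the same whether it is computed over $\mathcal G$, $\mathcal A$ or $\widehat{\mathcal A}$. We call $F$ a *fiber functor* if $\widetilde F$ is an equivalence.

**1.3. Cosmoi.** A *cosmos* is a cocomplete symmetric monoidal category, or $\infty$-category, whose tensor product preserves colimits in each variable. Morphisms of cosmoi are cocontinuous tensor functors. We do not assume presentability, and we enlarge the universe when needed.

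If $\mathcal A$ is a small tensor quantaloid, Day convolution makes $\mathcal P\mathcal A$ a cosmos, with a morphism $s\ell\to\mathcal P\mathcal A$.

**Definition 1.4.** Let $\iota:\mathcal V\to\mathcal C$ be a morphism of cosmoi. Let $A$ be a commutative algebra in $\mathcal C$, with unit $u$ and multiplication $\mu$.

1. $A$ is *split* if there is an arrow $\phi:A\to\mathbf 1$ of $\mathcal C$ with $\phi u\simeq\mathrm{id}$. We do not ask $\phi$ to be multiplicative.
2. $A$ *gives coordinates* to an object $X$ if the $A$-module $A\otimes X$ is a retract of $A\otimes\iota V$ for some $V\in\mathcal V$.

For dualizable $X$ we will use the equivalence
$$\mathrm{Map}_A(A\otimes X,A\otimes X)\simeq \mathrm{Map}(X\otimes X^\wedge,A),\tag{1.5}$$
which takes the identity to $u\circ ev$.

## 2. Split functors

**Definition 2.1.** Let $F:\mathcal A\to Proj(B)$ be a functor. Consider families of linear maps $\phi:Hom_B(FX,FY)\to\mathcal A(X,Y)$ satisfying
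$$\phi(Fg\circ w\circ Ff)=g\circ\phi(w)\circ f.\tag{2.2}$$
We say that $F$ is *split* if there is such a family with $\phi F=\mathrm{id}$. We say that $F$ is *open* (cf. [P, §4]) if there is such a family that is left adjoint to the action of $F$ on arrows.

Split functors are the enriched form of the separable functors of [NVV]. An open faithful functor is split, because the left adjoint of an order embedding is a retraction.

**Theorem 2.3.** *Let $\mathcal A$ be small and let $F:\mathcal A\to Proj(B)$ be split. Then $\widetilde F$ extends to equivalences $\mathcal P\mathcal A\simeq Cmd(L)$ and $\widehat{\mathcal A}\simeq Cmd_r(L)$.*

*Proof.* The cocontinuous extension $F^*M=\int^YFY\otimes MY$ has the right adjoint $F_*N=Hom_B(F-,N)$. Since $Hom_B(FX,-)=FX^\wedge\otimes_B-$, the comonad $F^*F_*$ is $L\otimes_B-$. The comparison functor $\mathcal P\mathcal A\to Cmd(L)$ extends $\widetilde F$. The monad $T=F_*F^*$ is given by
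$$(TM)(X)=\int^Y Hom_B(FX,FY)\otimes MY .$$
By (2.2), the formula $w\otimes m\mapsto M(\phi w)(m)$ defines a natural retraction of the unit $M\to TM$.

If $F^*f$ is invertible, so is $Tf$, and hence so is its retract $f$.

Suppose that $(F^*f,F^*g)$ has a split equalizer. Then so does $(Tf,Tg)$, and $F^*$ preserves the latter equalizer. The comparison map $F^*Eq(f,g)\to Eq(F^*f,F^*g)$ is a retract of the comparison map for $(Tf,Tg)$, so it is invertible. By Beck's theorem, $\mathcal P\mathcal A\simeq Cmd(L)$.

Clearly $F^*$ takes $\widehat{\mathcal A}$ into $Proj(B)$. Conversely, suppose that $F^*M$ is projective. The functor $Hom(M,-)$ is a retract of $Hom(M,T-)=Hom_B(F^*M,F^*-)$, which preserves surjections. So $M$ is projective. $\square$

Applying the theorem to a subcategory of generators, we obtain:

**Corollary 2.4.** *Let $\mathcal A$ be bounded, and let $F$ be split, for instance open and faithful. Then $\widetilde F$ is full and faithful, and it is an equivalence if and only if $\mathcal A$ is Cauchy complete.* $\square$

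**Remark 2.5.** In [Sz], the values of $F$ may be confined to a smaller class $(B\text{-}Mod)_0$. By theorem 2.3, the corresponding category $Cmd_0(L)$ consists of the objects of $\widehat{\mathcal A}$ whose image lies in that class. So the conjecture holds for Cauchy complete $\mathcal A$, for any choice of the class.

Some completeness is necessary, as recognized in [DS]. For the one-object quantaloid $2=\{0\le1\}$ and its inclusion in $Proj(2)$, the lifting misses the zero comodule.

## 3. Matrices over a commutative quantale

**3.1.** Let $\mathcal A$ be a small quantaloid. A *vertex* is a pair $i=(X,n)$, with $X\in\mathcal A$ and $n\in\mathbb N$, and we write $|i|=X$. An *edge* from $i$ to $j$ is a symbol $\langle j|f|i\rangle$, with a *label* $f:|i|\to|j|$. A *monomial* is a finite unordered family of edges, written as a product.

Let $B_0$ be the free commutative quantale on the sup-lattice $\bigoplus_{i,j}\mathcal A(|i|,|j|)$. A linear map out of $B_0$ is the same as a function on monomials that preserves suprema in each label. Let $B$ be the quotient of $B_0$ by the relations
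$$\langle k|gf|i\rangle=\bigvee_{|j|=Y}\langle k|g|j\rangle\langle j|f|i\rangle,\qquad\text{for } |i|\xrightarrow{f}Y\xrightarrow{g}|k|.\tag{3.2}$$

A monomial $m$ is a *path from $a$ to $b$* if
$$m=\langle i_n|f_n|i_{n-1}\rangle\cdots\langle i_1|f_1|i_0\rangle,$$
where $n\ge0$, $i_0=a$, $i_n=b$, and the vertices $i_0,\dots,i_n$ are **distinct**. The order of the edges is then unique.

Put $\phi_{ba}(m)=f_n\cdots f_1$ in this case (the identity if $n=0$), and $\phi_{ba}(m)=0$ otherwise. Being a path does not depend on the labels, so this defines a linear map $\phi_{ba}:B_0\to\mathcal A(|a|,|b|)$.

**Lemma 3.3.** *The maps $\phi_{ba}$ factor through $B$. For $\beta\in B$, $g:|j|\to Z$ and $f:W\to|i|$, they satisfy*
$$\bigvee_{|k|=Z}\phi_{ki}\big(\langle k|g|j\rangle\,\beta\big)=g\circ\phi_{ji}(\beta),\qquad \bigvee_{|h|=W}\phi_{jh}\big(\beta\,\langle i|f|h\rangle\big)=\phi_{ji}(\beta)\circ f .$$

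*Proof.* We must show that $\phi_{ba}$ takes the same value on the two sides of (3.2), after multiplying them by any monomial $m$.

In a path, an edge arriving at $j$ and an edge leaving $j$ are consecutive. Hence $m\langle k|g|j\rangle\langle j|f|i\rangle$ is a path from $a$ to $b$ if and only if $m\langle k|gf|i\rangle$ is a path from $a$ to $b$ that does not visit $j$. In that case the two values agree. A path visits only finitely many vertices, so it always avoids some $j$ with $|j|=Y$. This proves the first claim.

For the first formula, we may assume that $\beta$ is a monomial. Then $\langle k|g|j\rangle\beta$ is a path from $i$ to $k$ if and only if $\beta$ is a path from $i$ to $j$ that does not visit $k$. Again a path always avoids some $k$. The second formula is symmetric. $\square$

**Proposition 3.4.** *Every small quantaloid $\mathcal A$ has a split functor $F:\mathcal A\to Proj(B)$, with $B$ commutative.*

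*Proof.* For $f:X\to Y$, let $[f]$ be the matrix $(\langle j|f|i\rangle)_{|j|=Y,\,|i|=X}$. It is a $B$-linear map between free modules of countable rank. The assignment $f\mapsto[f]$ preserves suprema, and $[gf]=[g][f]$ by (3.2).

Let $FX$ be the image of the idempotent $[\mathrm{id}_X]$, and put $Ff=[f]$. The arrows $FX\to FY$ are the matrices $w$ with $w=[\mathrm{id}_Y]\,w\,[\mathrm{id}_X]$. Define
$$\phi(w)=\bigvee_{|j|=Y,\ |i|=X}\phi_{ji}(w_{ji}).$$
Lemma 3.3 gives (2.2). Moreover, $\phi_{ji}\langle j|f|i\rangle$ equals $f$ for $i\ne j$ and $0$ for $i=j$. So $\phi[f]=f$. $\square$

In particular, every quantale is a bimodule retract of a quantale of matrices over a commutative quantale.

## 4. Generic coordinates over $s\ell$

Let $\mathcal A$ be a small rigid tensor quantaloid. We work in the cosmos $\mathcal P\mathcal A$.

Given a commutative algebra $R$ and arrows $p,q:N\to R$, the *quotient by the relation $p=q$* is the coequalizer of $\mu(p\otimes R)$ and $\mu(q\otimes R)$. It is a quotient algebra of $R$.

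We will consider the following condition on an object $X$:
$$\mathrm{id}_X\ \le\ \big(X\xrightarrow{\top}\mathbf 1\xrightarrow{\top}X\big).\tag{4.1}$$

**Proposition 4.2.** *There is a split commutative algebra $A$ in $\mathcal P\mathcal A$ that gives coordinates to every $X\in\mathcal A$. If every $X\in\mathcal A$ satisfies (4.1), then $A$ and $\phi$ can be chosen so that also $\mathrm{id}_A\le u\phi$.*

*Proof.* **The algebra.** Use the vertices $i$ of 3.1 as indices, and write $X_i=|i|$. Let $A_0$ be the free commutative algebra on $\bigoplus_i(X_i\oplus X_i^\wedge)$, with generators $\xi_i:X_i\to A_0$ and $x_i:X_i^\wedge\to A_0$. Thus
$$A_0=\bigoplus_m A_m,\qquad A_m=\bigotimes_i Sym^{a_i}(X_i)\otimes Sym^{b_i}(X_i^\wedge),$$
where $m=(a_i,b_i)_i$ runs over the finitely supported families of pairs of natural numbers.

Put $c_i=\mu(\xi_i\otimes x_i)$. Let $A$ be the quotient of $A_0$ by the relations
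$$\bigvee_{|i|=X}c_i=u\circ ev\ :\ X\otimes X^\wedge\to A_0,\qquad X\in\mathcal A.\tag{4.3}$$

**Coordinates.** The arrow $\xi_i$ extends to an $A$-linear map $A\otimes X\to A$. The transpose of $x_i$ extends to an $A$-linear map $A\to A\otimes X$. Their composite corresponds to $c_i$ under (1.5). By (4.3), the supremum of these composites is the identity. Hence $A\otimes X$ is a retract of $\bigoplus_{\mathbb N}A$.

**The retraction.** Define $\psi_{a,b}:Sym^a(X)\otimes Sym^b(X^\wedge)\to\mathbf 1$ by
$$\psi_{0,0}=\mathrm{id},\qquad\psi_{1,0}=\top,\qquad\psi_{0,1}=\top,\qquad\psi_{1,1}=ev,$$
and $\psi_{a,b}=0$ if $a\ge2$ or $b\ge2$. Let $\phi:A_0\to\mathbf 1$ be given on $A_m$ by $\phi_m=\bigotimes_i\psi_{a_i,b_i}$. Then $\phi u=\mathrm{id}$.

Multiplication by $c_i$ replaces $(a_i,b_i)$ by $(a_i+1,b_i+1)$. Therefore, on $X\otimes X^\wedge\otimes A_m$,
$$\phi\mu(c_i\otimes A_m)=\begin{cases}ev\otimes\phi_m&\text{if }a_i=b_i=0,\\ 0&\text{otherwise.}\end{cases}$$
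The first case occurs for some $i$ with $|i|=X$, because $m$ has finite support. So the supremum over these $i$ is $ev\otimes\phi_m$. This is also the value obtained from the right side of (4.3). Hence $\phi$ factors through $A$, and $A$ is split.

**The last assertion.** By duality, (4.1) says that $\psi_{1,1}\le\psi_{1,0}\otimes\psi_{0,1}$. We claim that $\phi\mu\le\phi\otimes\phi$.

This can be checked on $A_0$, one index at a time. If one of the two factors has degree $(0,0)$, there is equality. If the degrees are $(1,0)$ and $(0,1)$, we have the inequality just stated. In the remaining cases the left side is zero.

Now take the further quotient of $A$ by the relation $\mathrm{id}_A\vee u\phi=u\phi$. The map $\phi$ factors through it, since
$$\phi\mu\big((\mathrm{id}_A\vee u\phi)\otimes A\big)=\phi\mu\vee(\phi\otimes\phi)=\phi\otimes\phi=\phi\mu(u\phi\otimes A).$$
This quotient is split, satisfies $\mathrm{id}\le u\phi$, and still gives coordinates. $\square$

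## 5. Generic coordinates over a general base

We now generalize proposition 4.2. We write $\mathcal S$ for the $\infty$-category of spaces, $Psh$ for presheaves of spaces, and $Pr^L$ for the cosmos of presentable $\infty$-categories.

**5.1. The bases.** Let $\mathcal K\subset Pr^L$ consist of the $\omega_1$-compactly generated $\infty$-categories and the cocontinuous functors that preserve $\omega_1$-compact objects. Equivalently, $\mathcal K$ is the $\infty$-category of small $\infty$-categories with countable colimits. It is a presentable cosmos, and the inclusion is a morphism of cosmoi [HA, 5.3.2.9, 5.3.2.11].

A *$\mathcal K$-cosmos* is a cosmos with a morphism from $\mathcal K$. Examples are:

- $Pr^L$, its stable version, and $Mod_R(Pr^L)$ for any presentably symmetric monoidal $R$;
- $s\ell$, which is the tensor localization of $Pr^L$ formed by the presentable posets;
- sup-lattices in any Grothendieck topos;
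- the presentable $(\infty,n)$-categories of [St].

**5.2. Signed sets.** Let $E$ be the category of finite sets whose points carry a sign. A *matching* of such a set is a partition into pairs of opposite signs. An arrow $e\to e'$ is a sign-preserving injection $e'\hookrightarrow e$, together with a matching of its complement. Disjoint union makes $E$ symmetric monoidal.

Let $M(e)=E(e,\emptyset)$ be the set of matchings of $e$. Let $p=\{+,-\}$, and let $\varepsilon:p\to\emptyset$ be its unique matching.

The category $E$ is the subcategory of oriented 1-dimensional bordisms whose components are identity or evaluation segments. By the cobordism hypothesis in dimension one [Ha, theorem 1.1], a dualizable object $X$ of a cosmos $\mathcal C$ determines a tensor functor $E\to\mathcal C$ with
$$+\mapsto X,\qquad -\mapsto X^\wedge,\qquad \varepsilon\mapsto ev.$$

Let $\mathcal U=Fun(E^{op},\mathcal K)\simeq Psh(E)\otimes\mathcal K$, with Day convolution. Let $h_e\in\mathcal U$ be given by $h_e(e')=Psh(E(e',e))$. We use three standard facts ([HA, 2.2.6, 4.8.1], [Hi]).

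- Commutative algebras in $\mathcal U$ are lax symmetric monoidal functors $E^{op}\to\mathcal K$.
- For $V\in\mathcal K$, arrows $V\otimes h_e\to N$ correspond to arrows $V\to N(e)$.
- If $\mathcal C$ is a $\mathcal K$-cosmos, a tensor functor $E\to\mathcal C$ extends to a morphism $\mathcal U\to\mathcal C$ of $\mathcal K$-cosmoi.

**5.3. Colours.** Let $I$ be the poset of nonempty finite subsets of $\mathbb N$, with an arrow $S\to S'$ when $S\supseteq S'$. A *coloured set* $d$ is a signed finite set in which each point has a colour in $I$. Two points are *linked* if they have opposite signs and their colours intersect.

Let $D$ be the category of coloured sets. An arrow $d\to d'$ is an arrow of $E$ that matches only linked points, and such that the colour of each point of $d'$ is contained in its colour in $d$. Points linked in $d'$ are then linked in $d$, so these arrows compose. The forgetful functor $\pi:D\to E$ is a tensor functor.

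Let $p_S$ be $p$ with both points coloured $S$. Then $S\mapsto p_S$ is a functor $I\to D$, and $\varepsilon$ gives a cocone $p_S\to\emptyset$.

Let $W(d)$ be the set of matchings of $d$ that **contain every linked pair**. They may also contain pairs that are not linked.

Given $f:d\to d'$, each $w\in W(d)$ contains all the pairs matched by $f$. The remaining pairs form an element $f_*w\in W(d')$, and
$$w=f_*w\circ\pi f.\tag{5.4}$$
So $W$ is a covariant functor from $D$ to finite sets, and $W(\emptyset)$ is a point.

**Lemma 5.5** (cf. the retraction in proposition 4.2). *For each $d\in D$, the map $\operatorname{colim}_{S\in I}W(d\sqcup p_S)\to W(d)$ is an equivalence, the colimit being taken in $\mathcal S$.*

*Proof.* Suppose that $S$ meets the colour of some point of $d$. Then one of the points of $p_S$ is linked to two different points, so $W(d\sqcup p_S)$ is empty. Otherwise the points of $p_S$ are linked only to each other, and $W(d\sqcup p_S)\to W(d)$ is bijective.

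Hence the category of elements of $S\mapsto W(d\sqcup p_S)$ is $W(d)\times I_d$, where $I_d\subset I$ consists of the sets disjoint from all the colours of $d$. The colimit is the classifying space of this category. The poset $I_d$ is nonempty and closed under binary unions, so it is contractible. $\square$

**Proposition 5.6** (cf. proposition 4.2). *Let $\mathcal C$ be a $\mathcal K$-cosmos and let $X\in\mathcal C$ be dualizable. There is a split commutative algebra in $\mathcal C$ that gives coordinates to $X$.*

*Proof.* We construct the algebra in $\mathcal U$, and then transport it to $\mathcal C$.

**The algebra.** For $e\in E$, let $e\downarrow\pi$ be the category of pairs $(d,v)$, with $d\in D$ and $v:e\to\pi d$. Precomposition and disjoint union make $e\mapsto e\downarrow\pi$ a lax symmetric monoidal functor from $E^{op}$ to ordinary categories. The functor $Psh$, acting on arrows by left Kan extension, is symmetric monoidal. So
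$$A_0(e)=Psh(e\downarrow\pi)$$
is a commutative algebra in $\mathcal U$.

For $d\in D$ and $v:e\to\pi d\sqcup p$, the cocone of 5.3 gives an arrow of $A_0(e)$:
$$\alpha_{d,v}:\ \operatorname{colim}_{S\in I}\,(d\sqcup p_S,\ v)\longrightarrow\big(d,\ (\mathrm{id}\sqcup\varepsilon)\,v\big).$$
Let $A(e)$ be the presentable localization of $A_0(e)$ at all these arrows.

Restriction along an arrow of $E$ takes each $\alpha_{d,v}$ to an arrow of the same form. So does multiplication by a representable $(d',v')$, which gives $\alpha_{d'\sqcup d,\,v'\sqcup v}$. These operations preserve colimits in each variable, and the representables generate under colimits. Hence the operations preserve local equivalences in each variable.

By [HA, 2.2.1.9], $A$ is a lax symmetric monoidal functor and $A_0\to A$ is a morphism of algebras. Since $I$ is countable, the $\alpha_{d,v}$ are arrows between $\omega_1$-compact objects. Therefore $A$ and $A_0\to A$ lie in $\mathcal U$.

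**The retraction.** The unit of $\mathcal U$ is $h_\emptyset$, with $h_\emptyset(e)=\mathcal S_{/M(e)}$. Send $(d,v)\in e\downarrow\pi$ to the finite set over $M(e)$
$$W(d)\longrightarrow M(e),\qquad w\mapsto w\circ v .$$
By (5.4), this is a functor from $e\downarrow\pi$ to finite sets over $M(e)$, and it is strictly natural in $e$. Extending by colimits gives an arrow $A_0\to h_\emptyset$ of $\mathcal U$.

Colimits in $\mathcal S_{/M(e)}$ are computed in $\mathcal S$. So, by lemma 5.5, this arrow inverts every $\alpha_{d,v}$, and it factors through an arrow $\phi:A\to h_\emptyset$. The endomorphism $\phi u$ of $h_\emptyset$ is classified by the one-point space $W(\emptyset)$. Hence $\phi u\simeq\mathrm{id}$.

**Coordinates.** Put $V=Psh(I)$. The coloured sets with one point give functors $I\to A(+)$ and $I\to A(-)$. These correspond to arrows
$$\xi:V\otimes h_+\to A,\qquad x:V\otimes h_-\to A .$$
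Let $\delta:\mathcal S\to V\otimes V=Psh(I\times I)$ classify the $\omega_1$-compact object $\operatorname{colim}_S(S,S)$. Consider the composite
$$h_+\otimes h_-\xrightarrow{\ \delta\ }V\otimes h_+\otimes V\otimes h_-\xrightarrow{\ \xi\otimes x\ }A\otimes A\xrightarrow{\ \mu\ }A.\tag{5.7}$$
It is classified by the object $\operatorname{colim}_S(p_S,\mathrm{id}_p)$ of $A(p)$, while $u\circ\varepsilon$ is classified by $(\emptyset,\varepsilon)$. These two objects are equivalent through $\alpha_{\emptyset,\mathrm{id}_p}$.

Now apply the morphism $\mathcal U\to\mathcal C$ determined by $X$, keeping the same letters for the images. We obtain a split commutative algebra $A$ in $\mathcal C$, for which (5.7) is equivalent to $u\circ ev$.

Let $s:A\otimes X\to A\otimes V$ be the $A$-linear extension of
$$X\xrightarrow{\ \delta\ }V\otimes X\otimes V\xrightarrow{\ \xi\otimes V\ }A\otimes V .$$
Let $r:A\otimes V\to A\otimes X$ be the $A$-linear extension of the transpose of $x$. Under (1.5), the composite $rs$ corresponds to (5.7). So $rs\simeq\mathrm{id}$. $\square$

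## 6. The main theorems

**Definition 6.1.** Let $\iota:\mathcal V\to\mathcal C$ be a morphism of cosmoi. We say that $\mathcal C$ is *rigid over* $\mathcal V$ if the following hold.

1. $\iota$ has a cocontinuous right adjoint $\Gamma$, and the canonical maps $V\otimes\Gamma M\to\Gamma(\iota V\otimes M)$ are equivalences.
2. There is a set $J$ of dualizable objects such that the functors $\Gamma(X\otimes-)$, for $X\in J$, are jointly conservative.

The basic example is the cosmos of enriched presheaves, with Day convolution [Hi], on a small symmetric monoidal $\mathcal V$-category in which all objects have duals. There $\Gamma$ is evaluation at the unit, and $\Gamma(X^\wedge\otimes M)=M(X)$.

An *affine groupoid* $G$ in $\mathcal V$ is a groupoid object in $CAlg(\mathcal V)^{op}$. We write it as a cosimplicial algebra $B^\bullet$, and put
$$Rep(G)=\lim_{[n]\in\Delta}Mod_{B^n}(\mathcal V).$$
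If $\mathcal V$ is an ordinary category, $G$ is a commutative Hopf algebroid $(B^0,B^1)$, and $Rep(G)$ is its category of comodules.

**Theorem 6.2.** *Let $\mathcal V$ be a $\mathcal K$-cosmos and let $\mathcal C$ be rigid over $\mathcal V$. There are an affine groupoid $G$ in $\mathcal V$ and an equivalence of cosmoi under $\mathcal V$*
$$\mathcal C\simeq Rep(G).$$
*The resulting tensor functor $\omega:\mathcal C\to Mod_B(\mathcal V)$, where $B=B^0$, is comonadic. The canonical map $\Gamma M\to\omega M$ has a $\Gamma(\mathbf 1)$-linear retraction, natural in $M$.*

*Proof.* **The algebra.** For each $X\in J$, choose $A_X$ and $\phi_X$ by proposition 5.6. Let $A=\bigotimes_{X\in J}A_X$ be the coproduct of these commutative algebras. Its underlying object is the filtered colimit of the finite tensor products.

This construction on underlying objects is functorial for maps of objects under $\mathbf 1$. So the $\phi_X$ induce a retraction $\phi$ of the unit of $A$. By extension of scalars, $A$ gives coordinates to every $X\in J$. The rest of the proof uses only these two properties of $A$.

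**Affineness.** Let $X\in J$, and suppose that $A\otimes X$ is a retract of $A\otimes\iota V$. For an $A$-module $M$, the object $X\otimes M=(A\otimes X)\otimes_AM$ is a natural retract of $\iota V\otimes M$. Hence $\Gamma(X\otimes M)$ is a natural retract of $V\otimes\Gamma M$. By 6.1(2), $\Gamma$ is conservative on $A$-modules.

Let $A'$ be a commutative $A$-algebra. Consider the tensor functor
$$Mod_{\Gamma A'}(\mathcal V)\longrightarrow Mod_{A'}(\mathcal C),\qquad N\mapsto A'\otimes_{\iota\Gamma A'}\iota N,\tag{6.3}$$
which is natural in $A'$. Its right adjoint is given by $\Gamma$, and is cocontinuous and conservative.

By 6.1(1), the unit of this adjunction is invertible on the free modules $\Gamma A'\otimes V$. These generate under colimits, so the unit is invertible. The right adjoint is conservative, so the counit is invertible too. Thus (6.3) is an equivalence.

**Descent.** The identity of $\mathcal C$ is a retract of $A\otimes-$. So the functor $A\otimes-:\mathcal C\to Mod_A(\mathcal C)$ is conservative.

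Let $M^\bullet$ be a cosimplicial object that becomes split under this functor. Then $M^\bullet$ is a retract of the split cosimplicial object $A\otimes M^\bullet$ of $\mathcal C$. Its limit in the free completion of $\mathcal C$ is therefore a retract of an object of $\mathcal C$. Since idempotents split in $\mathcal C$, that limit lies in $\mathcal C$. So $M^\bullet$ has a limit that is preserved by every functor.

By the Barr–Beck–Lurie theorem [HA, 4.7.3.5], $A\otimes-$ is comonadic. Extension and restriction of scalars satisfy the Beck–Chevalley condition for pushouts of commutative algebras. So the dual of the descent criterion [HA, 4.7.5.3] applies, and gives
$$\mathcal C\simeq\lim_{[n]\in\Delta}Mod_{A^{\otimes(n+1)}}(\mathcal C).$$

**The groupoid.** Put $B^n=\Gamma(A^{\otimes(n+1)})$. By (6.3), the limit above is $\lim_n Mod_{B^n}(\mathcal V)$.

Suppose that $[n]=S\cup T$, where $S\cap T$ is a single point. Then $A^{\otimes[n]}=A^{\otimes S}\otimes_AA^{\otimes T}$. The tensor equivalence $\Gamma:Mod_A(\mathcal C)\to Mod_B(\mathcal V)$ preserves this pushout. So $B^\bullet$ is an affine groupoid.

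Finally, $\omega M=\Gamma(A\otimes M)$, and $\Gamma(\phi\otimes M)$ is the required retraction. $\square$

Some hypothesis on the base is needed: the conclusion fails for super vector spaces over $\mathcal V=Vect_{\mathbb C}$.

We now return to sup-lattices.

**Theorem 6.4.** *For every bounded quantaloid $\mathcal A$, there are a commutative quantale $B$ and a functor $F:\mathcal A\to Proj(B)$ whose lifting extends to an equivalence $\widehat{\mathcal A}\simeq Cmd_r(End^\vee(F))$. Consequently, $\mathcal A$ has a fiber functor if and only if it is Cauchy complete.*

*Proof.* Apply proposition 3.4 and theorem 2.3 to a small subcategory of generators, and extend the functor to $\mathcal A$. Cauchy completeness is necessary by 1.2. $\square$

**Theorem 6.5.** *Let $\mathcal A$ be a bounded tensor quantaloid.*

1. *If $\mathcal A$ is rigid, it has a split tensor functor $F:\mathcal A\to Proj(B)$. The coend $L=End^\vee(F)$ is a commutative Hopf algebroid, and $\widehat{\mathcal A}\simeq Cmd_r(L)$ as tensor quantaloids.*
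2. *$\mathcal A$ is tensor equivalent to $Cmd_r(L)$ for some commutative Hopf algebroid $(B,L)$ if and only if it is rigid and Cauchy complete.*
3. *If $\mathcal A$ is rigid, it has an open faithful tensor functor into some $Proj(B)$ if and only if every object satisfies (4.1).*

*Proof.* (1) Choose a small subcategory $\mathcal G$ of generators that contains $\mathbf 1$ and is closed under tensor products and duals. Then $\mathcal P\mathcal G$ is rigid over $s\ell$, and it contains $\mathcal A$ as a full tensor subcategory.

Run the proof of theorem 6.2 with the algebra $A$ of proposition 4.2, and let $F$ be the restriction of $\omega$ to $\mathcal A$. It takes values in $Proj(B)$, because tensor functors preserve duals. By (6.3),
$$Hom_B(FX,FY)=Hom(X,A\otimes Y).$$
The maps $w\mapsto(\phi\otimes Y)\circ w$ satisfy (2.2), and they split $F$.

The functor $\omega$ is the functor $F^*$ of theorem 2.3. Its comonad is therefore both $L\otimes_B-$ and $B^1\otimes_B-$, so $L\cong B^1$. By theorem 2.3, the tensor equivalence of theorem 6.2 restricts to $\widehat{\mathcal A}\simeq Cmd_r(L)$.

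(2) Sufficiency follows from (1). Conversely, $Cmd_r(L)$ is Cauchy complete. It is rigid because the dual of a comodule with dualizable underlying module is again a comodule, by means of the antipode.

(3) Suppose that (4.1) holds. Choose $A$ with $\mathrm{id}_A\le u\phi$, by proposition 4.2. Then $w\le(u\phi\otimes Y)\circ w$ for every $w$. So the retractions in (1) are left adjoint to $F$, and $F$ is open.

Conversely, every $P\in Proj(B)$ satisfies (4.1), since $\mathrm{id}_P=\bigvee_n x_n\xi_n\le\top\circ\top$. An open functor preserves the arrows $\top$, since it is a right adjoint on each hom-lattice. If it is also a faithful tensor functor, it reflects (4.1). $\square$

For $\mathcal V=Pr^L$, theorem 6.2 has the following consequence.

**Corollary 6.6.** *Let $\mathcal B$ be a small symmetric monoidal $(\infty,2)$-category in which every object has a dual. Let $Z:\mathcal B(\mathbf 1,\mathbf 1)\to R_0$ be a tensor functor into a presentably symmetric monoidal $\infty$-category. Then there are:*

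- *a morphism $R_0\to R$ of presentably symmetric monoidal $\infty$-categories that has a cocontinuous $R_0$-linear retraction, and*
- *a symmetric monoidal 2-functor $\mathcal B\to Mod_R(Pr^L)$ whose restriction to $\mathcal B(\mathbf 1,\mathbf 1)$ is $Z$ followed by $R_0\to R$.*

*Proof.* Enrich $\mathcal B$ in $Pr^L$ by applying $Psh$ to its hom-categories. Let $\mathcal C$ be its cosmos of enriched presheaves. It is rigid over $Pr^L$, and $\Gamma(\mathbf 1)=Psh(\mathcal B(\mathbf 1,\mathbf 1))$. So $Z$ extends to a morphism $\Gamma(\mathbf 1)\to R_0$.

Take $B$ and $\omega$ from theorem 6.2, and put $R=R_0\otimes_{\Gamma(\mathbf 1)}B$. The retraction of $\Gamma(\mathbf 1)\to B$ induces one of $R_0\to R$. The required 2-functor is the composite
$$\mathcal B\longrightarrow\mathcal C\xrightarrow{\ \omega\ }Mod_B(Pr^L)\longrightarrow Mod_R(Pr^L).\qquad\square$$

Take for $\mathcal B$ the bordism 2-category of manifolds of dimensions $n-2$, $n-1$ and $n$. Then $Z$ is an arbitrary $n$-dimensional topological field theory with values in $R_0$. The corollary extends it to codimension two, with $R$-linear categories as values, and the retraction ensures that no information is lost.

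We close with two examples that delimit the theorems over $s\ell$.

**6.7. The super line.** Let $\mathcal A$ have objects $X^{\otimes n}$, for $n\in\mathbb Z$. The endomorphisms of each object are the subsets of a group $\{1,\sigma\}$ of order two, and the arrows between different objects are zero. The symmetry of $X^{\otimes m}\otimes X^{\otimes n}$ is $\sigma^{mn}$.

By theorem 6.5, $\mathcal A$ has a faithful tensor functor $F$ into some $Proj(B)$. For any such $F$, the following hold.

- *$B$ is not a locale.* Indeed, $\sigma$ gives an invertible element of $B$ different from $1$.
- *$P=FX$ is not finitely generated.* Suppose it has $n$ generators. Then $P^{\otimes(n+1)}$ is generated by pure tensors with a repeated factor. Each of these is fixed by a transposition, and every transposition acts as $\sigma$. So $\sigma$ acts trivially on the invertible module $P^{\otimes(n+1)}$. Hence $\sigma=1$ in $B$, a contradiction.
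- *$F$ is not open.* Indeed $\mathcal A(\mathbf 1,X)=0$, so (4.1) fails.

Thus the sign obstruction of the linear theory is still present for finitely generated modules. It is the infinite supremum in (4.3) that removes it.

**6.8. Openness without a tensor product.** Let $P,Q\in Proj(B)$ satisfy $Hom_B(Q,P)=0$. Choose dual bases $(x_i,\xi_i)$ of $P$ and $(y_j,\eta_j)$ of $Q$. For $y:B\to Q$ and $\xi:P\to B$, commutativity of $B$ gives
$$y\,\xi=\bigvee_{i,j}y_j\,(\eta_jy)(\xi x_i)\,\xi_i=\bigvee_{i,j}y_j\,\big(\xi\,(x_i\eta_j)\,y\big)\,\xi_i=0 .$$
Every arrow $P\to Q$ is a supremum of such arrows $y\xi$, so $Hom_B(P,Q)=0$.

Open functors preserve the arrows $\top$. Hence a quantaloid with $\mathcal A(Y,X)=0\ne\mathcal A(X,Y)$ has no open faithful functor into any $Proj(B)$. If it is bounded and Cauchy complete, it nevertheless has a fiber functor, by theorem 6.4. So openness is strictly stronger than what the existence problem requires.
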